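\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\Large\bf The lifetime of a bound muon through order $(Z\alpha)^5$}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf The decay rate of a muon bound to a light nucleus, so far known analytically through $(Z\alpha)^2$, is derived through $(Z\alpha)^5$, including the electron mass and the nuclear size. There is no cubic term, and the result reproduces published all-order calculations without any fitted parameter.}

\section{Introduction}\label{sec:intro}

This article extends the theory of the muon lifetime in a muonic atom by three orders in the binding. Its starting point is the survey of the theory behind the PSI experiments in~\cite{vademecum}. There the free-muon rate follows from the Fermi theory as $\Gamma_0(1+\Delta q)$, with $\Gamma_0=G_F^2m_\mu^5/(192\pi^3)$, and the decay in orbit (DIO) is discussed qualitatively. By now $\Delta q$ is known through $\alpha^3$~\cite{lifetime}. Much less is known analytically about the total DIO rate $\Gamma$, although it has to be subtracted whenever a capture rate is extracted from the lifetime of a negative muon~\cite{Huff,MuCap}.

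For the $1S$ state the best analytic result is still that of \"Uberall~\cite{Uberall}. With the electron mass included as in~\cite{CDK,CDproc}, it reads
\begin{align}\label{eq:uberall}
\frac{\Gamma}{\Gamma_0}=f(\rho)\Big(1-\frac{a^2}{2}\Big)+\cO(a^3)\,,\qquad
f(\rho)=1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho\,,
\end{align}
where $a\equiv Z\alpha$ and $\rho\equiv m_e^2/m_\mu^2$. Beyond this order one relies on numerical partial-wave sums, which converge poorly at small $Z$. They are available for point nuclei with $4\le Z\le9$~\cite{CDK} and for extended nuclei with $Z\ge6$~\cite{Uesaka}. In~\cite{CDK} the deviation from \eqref{eq:uberall} was interpreted as a negative term of order $a^3$. An expansion through $a^4$ has recently been obtained for a scalar model with a two-body decay~\cite{CDscalar}, but to our knowledge not for the muon.

We will show that
\begin{align}\label{eq:main}
\boxed{\;\frac{\Gamma}{\Gamma_0}=f(\rho)\Big(1-\frac{a^2}{2}\Big)
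+a^4\Big[32\ln(2a)+\frac{255}{8}+32\,U(\kappa)+2m_\mu^2r_E^2\Big]
+C_5\,a^5+\cO(a^6)\;}
\end{align}
where $r_E$ is the nuclear charge radius and $\kappa\equiv m_e/(a\,m_\mu)\simeq0.663/Z$. The expansion is taken at fixed $\kappa$ and fixed nuclear charge distribution, and the symbol $\cO$ allows for logarithms throughout. The electron mass enters through
\begin{align}\label{eq:U}
U(\kappa)=\ln\frac{\kappa}{2}+\kappa^2-\frac{\pi}{2}\kappa^3
+\Big(1-\frac{\kappa^2}{2}+\kappa^4\Big)J(\kappa)\,,\qquad
J(\kappa)=\frac{\operatorname{arcosh}(1/\kappa)}{\sqrt{1-\kappa^2}}\,,
\end{align}
which vanishes like $3\kappa^2/4$ for $\kappa\to0$. For a point nucleus
\begin{align}\label{eq:C5}
\boxed{\;C_5=-12\pi-\frac{4096}{15\pi}\simeq-124.62\;}
\end{align}
and for any other spherical charge distribution $C_5$ is given by the one-dimensional integral \eqref{eq:C5gen}. As in~\cite{Uberall,CDK,Uesaka}, the nucleus is a static source. Recoil, radiative corrections and atomic electrons are not included.

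The tools come from two areas. One is the operator product expansion for inclusive heavy-quark decays~\cite{BSUV,GK,MV}, whose relevance to bound muons was pointed out in~\cite{CLM,SC}. The logarithm in \eqref{eq:main} is the QED counterpart of the mixing between the Darwin and four-quark operators~\cite{IC}. The other is the separation of atomic and relativistic momenta familiar from the Lamb shift~\cite{EGS}, which we implement as an expansion by regions~\cite{BS}. As usual with this method, the order of the remainder follows from power counting.

After an overview of the framework, we treat in turn the soft region, the hard region, and the application to light nuclei.

\section{Overview}\label{sec:overview}

In Section~\ref{sec:fermi} we write the rate as an expectation value. The first two Born terms of the corresponding operator are computed in Section~\ref{sec:born}, and Section~\ref{sec:count} identifies the contributions needed through $a^5$. From now on $m_\mu=1$ and $v=(1,\vec0)$.

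\subsection{Fermi theory in a Coulomb field}\label{sec:fermi}

The decay is mediated by
\begin{align}
\cL=-\frac{4G_F}{\sqrt2}\,(\bar\nu_\mu\gamma_\alpha P_L\nu_e)(\bar e\gamma^\alpha P_L\mu)+\text{h.c.}
\end{align}
Both charged leptons move in the same potential. For a momentum transfer $k=(0,\vec k)$ with $Q\equiv|\vec k|$ it is $V(Q)=-4\pi a\,G_E(Q^2)/Q^2$, where $G_E(0)=1$. The muon wave function has energy $E$, is normalized to $\int d^3r\,\psi^\dagger\psi=1$, and satisfies
\begin{align}\label{eq:dirac}
\slashed\pi\,\psi=\psi\,,\qquad \pi^\alpha\equiv i\partial^\alpha-v^\alpha V\,.
\end{align}

The phase-space integral over two neutrinos of total momentum $q$ gives $(q^\alpha q^\beta-q^2g^{\alpha\beta})/(12\pi)$. The sum over electron states is the sum of the residues of the propagator $S(\omega)=(\slashed\pi-m_e)^{-1}$ at positive energies $\omega=E-q^0$. Hence $\Gamma/\Gamma_0=\langle\bar\psi K\psi\rangle$, where the brackets denote spatial integration and
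\begin{align}\label{eq:K}
K&=2\int_c(q^\alpha q^\beta-q^2g^{\alpha\beta})\,
\gamma_\alpha P_L\,e^{i\vec q\cdot\vec r}S(\omega)e^{-i\vec q\cdot\vec r}\,\gamma_\beta P_L\,,\\
\int_cX&\equiv\frac{8}{\pi}\int d^3q\,\sum_{\omega>0}\operatorname{Res}\big[\theta(q^0-|\vec q\,|)\,X\big]\,.\nonumber
\end{align}
This includes decays into a bound electron, which are suppressed by $(a\,m_e)^3$.

Consider one term in the Born series of $S$. Let $P$ be the incoming muon momentum, $p=P-q$, and $g^\alpha(p)=\frac12\operatorname{tr}(P_LS\gamma^\alpha)$. Contracting the Dirac matrices gives, up to a factor $2P_L$ on the right,
\begin{align}\label{eq:Kg}
K=\int_c\big[2(q\cdot g)\slashed q+q^2\slashed g\big]
=\slashed\partial_P\int_cq^2\,q\cdot g
=\frac14\,\slashed\partial_P\int_c(q^2)^2\,\partial_p\cdot g\,.
\end{align}
There are no surface terms, because the last two integrands vanish at $q^2=0$. In the terms computed below only the polar-vector part of $g$ contributes. Since $\psi$ has definite parity, $2P_L$ can then be replaced by 1.

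\subsection{Zero and one Coulomb photon}\label{sec:born}

We define $p'=p+k$, $A=p^2-m_e^2$ and $B=p'^2-m_e^2$. The terms of order $V^0$ and $V^1$ are $g_0$ and $Vg_1$, with
\begin{align}\label{eq:g01}
g_0=\frac{p}{A}\,,\qquad
g_1=\frac{\omega\,(p+p')-\frac12(A+B+Q^2)\,v}{AB}\,.
\end{align}
The trace also gives a term $\epsilon^{\alpha\beta\gamma\delta}k_\beta v_\gamma p_\delta/(AB)$. It has no divergence and drops out of \eqref{eq:Kg}. With $\cD\equiv1-m_e^2\,\partial/\partial m_e^2$ we find
\begin{align}\label{eq:div}
\partial_p\cdot g_0=\cD\,\frac{2}{A}\,,\qquad
\partial_p\cdot g_1=\cD\,\frac{4\omega}{AB}
=-\cD\,\frac{\partial}{\partial\omega}\int_0^1dx\,\frac{2}{(p+xk)^2-M^2}\,,
\end{align}
where $M^2=m_e^2+x\bar xQ^2$ and $\bar x=1-x$. Thus both terms are governed by a single function $\phi$, defined by
\begin{align}
\slashed P\,\phi(P^2,M^2)=\frac12\,\slashed\partial_P\int_c\frac{(q^2)^2}{p^2-M^2}\,.
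\end{align}
After an integration by parts in $\omega$, and with $P_x=P+xk$,
\begin{align}\label{eq:K01}
K_0=\slashed P\,\cD\phi(P^2,m_e^2)\,,\qquad
K_1=-V\frac{\partial}{\partial E}\int_0^1dx\,\slashed P_x\,\cD\phi(P_x^2,M^2)\,.
\end{align}
The operator $K_0$ describes the decay of a free particle of squared mass $s=P^2$, so $\cD\phi(s,m_e^2)=s^2f(m_e^2/s)$. The solution that vanishes at threshold is
\begin{align}\label{eq:phi}
\phi(s,M^2)=s^2\Big[1+\frac{44}{3}r-12r^2-4r^3+\frac{r^4}{3}+(8r+12r^2)\ln r\Big]\theta(s-M^2)\,,\qquad r=\frac{M^2}{s}\,.
\end{align}

\subsection{Power counting}\label{sec:count}

The large cancellations between binding energy and final-state interaction are a consequence of gauge invariance~\cite{CLM}. To make them manifest we subtract the covariant version of $K_0$,
\begin{align}\label{eq:split}
\hat K\equiv K-\slashed\pi^5f(m_e^2/\slashed\pi^2)\,,\qquad
\frac{\Gamma}{\Gamma_0}=f(\rho)\,\langle\bar\psi\psi\rangle+\langle\bar\psi\hat K\psi\rangle\,.
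\end{align}
The non-polynomial terms are understood as expansions around $\slashed\pi=1$, and the second equation follows from \eqref{eq:dirac}. As in~\cite{MV}, we keep $\langle\bar\psi\psi\rangle$ as a whole. It equals $\partial E/\partial m_\mu$ at fixed potential. The $1S$ energy is~\cite{Friar}
\begin{align}
E=m_\mu\sqrt{1-a^2}+\frac23a^4m_\mu^3r_E^2-\frac13a^5m_\mu^4r_F^3+\cO(a^6)\,,
\end{align}
with the Friar radius $r_F^3=\frac{48}{\pi}\int_0^\infty dQ\,Q^{-4}\big(G_E^2-1+r_E^2Q^2/3\big)$. Therefore
\begin{align}\label{eq:psibarpsi}
\langle\bar\psi\psi\rangle=1-\frac{a^2}{2}+a^4\Big(2r_E^2-\frac18\Big)-\frac43a^5r_F^3+\cO(a^6)\,.
\end{align}
The remaining term in \eqref{eq:split} receives contributions from soft spatial momenta $Q\sim a\sim m_e$ and from hard momenta $Q\sim1$.

If the spatial muon momenta and all Coulomb momenta are soft, $K$ has an expansion in local, gauge- and Lorentz-invariant operators. When all three decay products are energetic, these are muon bilinears built from $\pi^\alpha$ and the field strength $F^{\alpha\beta}$, in which we absorb the charge. When the electron is soft, they are four-fermion operators, with the electron bilinear evaluated in the vacuum polarized by the nucleus. Soft neutrinos give scaleless integrals. Since $\hat K$ vanishes in this region for $V=0$, each of its terms is at least linear in the field strength.

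Terms that are nonlinear in the field strength start at $a^6$. For the first class of operators this follows from $F^{\alpha\beta}\sim aQ^2\sim a^3$. For the second class, the expectation value of an electron bilinear of dimension $D$ at order $V^n$ scales like $a^{D+n}$. The only candidate below $a^6$ has $D=3$ and $n=2$, and by chirality it is the current $\bar e\gamma^\alpha P_Le$. Its axial part vanishes in a central electric field by parity. Its vector part is odd in $V$ by Furry's theorem~\cite{WK}. Hence this candidate is absent.

In the linear terms we may use \eqref{eq:dirac} and neglect commutators $[\pi^\alpha,\pi^\beta]$, as each supplies a second field strength. Just as for the electromagnetic current of a lepton, two structures remain,
\begin{align}\label{eq:ops}
\bar\psi\gamma^\alpha\psi\;c_1(Q^2)\,\partial^\beta F_{\beta\alpha}\,,\qquad
\bar\psi\sigma^{\alpha\beta}\psi\;c_2(Q^2)\,F_{\alpha\beta}\,.
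\end{align}
Their form factors are fixed by the one-photon vertex between free on-shell spinors. Both have matrix elements of order $a^4$, the second because $\sigma^{0i}$ connects upper and lower components. Soft corrections to the form factors, to $G_E$ and to $\psi$ are of relative order $a^2$. The soft region therefore contributes at $a^4$ and then at $a^6$.

Hard momenta generate a contact interaction between muon and nucleus. A hard loop requires at least two Coulomb exchanges, so the leading term is of order $a^2|\psi(0)|^2$, where $|\psi(0)|^2=a^3/\pi$ is the Schr\"odinger value. Its coefficient is the forward amplitude for a muon at rest with $m_e=0$. A third exchange, a soft momentum or an electron mass costs at least one more power of $a$. Hard loops that do not contain the decay only correct $\psi$ in \eqref{eq:ops}, at relative order $a^2$ or higher.

In summary, there is no $a^3$ term. The $a^4$ term of $\langle\bar\psi\hat K\psi\rangle$ is soft and its $a^5$ term is hard.

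\section{The soft region}\label{sec:soft}

For small $Q$ and $m_e$, \eqref{eq:phi} gives
\begin{align}\label{eq:Dphi}
\cD\phi(s,M^2)=s^2-8m_e^2s+x\bar xQ^2s\Big(8\ln\frac{M^2}{s}+\frac{44}{3}\Big)+\cO(M^4)\,.
\end{align}
We insert this into \eqref{eq:K01} and take the matrix element between on-shell spinors $u$ and $u'$ of momenta $P$ and $P'=P+k$, with $u^\dagger u=1$. After the derivative with respect to $E$ has been taken, we can use $P_x^2=1+x\bar xQ^2$ and $\bar u'\slashed P_xu=\bar u'u$. To second order in the momenta we also have
\begin{align}
E\,\bar u'u-\bar u'\gamma^0u=\frac{Q^2}{4}-\frac i2\,\vec\sigma\cdot(\vec P'\times\vec P)\,,
\end{align}
where Pauli spinors are implied on the right. The first term of \eqref{eq:Dphi} yields
\begin{align}
-V\,\bar u'\Big[\gamma^0\Big(1+\frac{Q^2}{3}\Big)+4E\Big(1+\frac{Q^2}{6}\Big)\Big]u
=-V\Big[5\,\bar u'\gamma^0u+2Q^2-2i\,\vec\sigma\cdot(\vec P'\times\vec P)\Big]\,.
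\end{align}
The second yields $24m_e^2V\,\bar u'\gamma^0u$, and the third $-VQ^2\int_0^1dx\,x\bar x\,(24\ln M^2+28)$. The vertex of the operator subtracted in \eqref{eq:split} is $-V(5-24m_e^2)\,\bar u'\gamma^0u$ to this order. We are left with
\begin{align}\label{eq:vertex}
\bar u'\hat K_1u=V\Big[-4Q^2\ell(Q)+2i\,\vec\sigma\cdot(\vec P'\times\vec P)\Big]\,,\qquad
\ell(Q)=\frac53+6\int_0^1dx\,x\bar x\ln(m_e^2+x\bar xQ^2)\,.
\end{align}
Because $6\int_0^1dx\,x\bar x\ln(x\bar x)=-5/3$, we have $\ell=\ln Q^2$ for a massless electron.

The opposite limit $Q\ll m_e\ll1$ provides a check. There the first term of \eqref{eq:vertex} becomes $4(\ln\rho+5/3)\nabla^2V$. The Darwin term in $\partial E/\partial m_\mu$ adds $-\nabla^2V/4$. In terms of $\rho_D^3=\langle\nabla^2V\rangle/2$ the sum is $(77/6+8\ln\rho)\rho_D^3$, which is the known coefficient for $b\to c\ell\bar\nu$ at small $\rho$~\cite{GK}. In a muonic atom this local limit does not apply, since $Q\gtrsim m_e$.

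The spin-orbit term vanishes in an $S$ state. The Fourier transform of the $1S$ density is $(1+t^2)^{-2}$ with $t=Q/(2a)$, so that
\begin{align}\label{eq:softint}
\langle\bar\psi\hat K\psi\rangle_\text{soft}=\frac{64a^4}{\pi}\int_0^\infty\frac{t^2\,dt}{(1+t^2)^2}\,\ell(2at)\,.
\end{align}
We write $M^2=4a^2x\bar x\,(t^2+\xi^2)$, with $\xi=\kappa/\sin\vartheta$ and $\sin\vartheta=2\sqrt{x\bar x}$. Differentiating $\int_0^\infty dt\,\ln(t^2+\xi^2)/(t^2+c^2)=(\pi/c)\ln(\xi+c)$ with respect to $c$ shows that
\begin{align}
\frac4\pi\int_0^\infty\frac{t^2\,dt}{(1+t^2)^2}\ln(t^2+\xi^2)=2\ln(1+\xi)+\frac{2}{1+\xi}\,.
\end{align}
It follows that
\begin{align}\label{eq:soft}
\langle\bar\psi\hat K\psi\rangle_\text{soft}&=32a^4\big[\ln(2a)+1+U(\kappa)\big]\,,\\
U(\kappa)&=\frac32\int_0^{\pi/2}d\vartheta\,\sin^3\vartheta\,
\Big[\ln\Big(1+\frac{\kappa}{\sin\vartheta}\Big)-\frac{\kappa}{\kappa+\sin\vartheta}\Big]\,.\nonumber
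\end{align}
For the last integral we note that $J(\kappa)=\int_0^{\pi/2}d\vartheta/(\kappa+\sin\vartheta)$ and $U=\frac32\big[\int_0^\kappa W-\kappa W\big]$, where
\begin{align}
W(\kappa)&\equiv\int_0^{\pi/2}\frac{\sin^3\vartheta\,d\vartheta}{\kappa+\sin\vartheta}
=\frac\pi4-\kappa+\frac\pi2\kappa^2-\kappa^3J\,,\\
\int_0^\kappa W&=\frac\pi4\kappa-\frac{\kappa^2}{3}+\frac\pi6\kappa^3+\frac{2-\kappa^2-\kappa^4}{3}\,J+\frac23\ln\frac\kappa2\,.
\end{align}
This gives \eqref{eq:U}. Adding \eqref{eq:psibarpsi} and \eqref{eq:soft} gives the $a^4$ term of \eqref{eq:main}.

\section{The hard region}\label{sec:hard}

We now set $m_e=0$ and start from a muon at rest with spinor $\chi=\gamma^0\chi$. One Coulomb exchange produces the wave function
\begin{align}\label{eq:psi1}
\psi_1(\vec k)=-\frac{V}{Q^2}\,(2+\vec\alpha\cdot\vec k)\,\chi\,.
\end{align}
Terms with both exchanges on the same side of $\hat K$ drop out, because $\hat K_0$ vanishes identically near the mass shell. What remains is
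\begin{align}\label{eq:harddef}
\langle\bar\psi\hat K\psi\rangle_\text{hard}=|\psi(0)|^2\int\frac{d^3k}{(2\pi)^3}\,V^2\,h(Q)\,,\qquad
h=h_0+h_1+h_2-h_\text{sub}\,,
\end{align}
where $h_n$ has $n$ photons attached to the electron and the integral is regularized analytically.

Two of these terms are immediate. From $\bar\psi_1K_0\psi_1$ we get
\begin{align}\label{eq:h0}
h_0=\frac{(4-3Q^2)(1-Q^2)^2}{Q^4}\,\theta(1-Q)\,.
\end{align}
For the subtraction we expand $\slashed\pi^5$ in $\slashed\pi-1$. Acting on $\chi+\psi_1$, this operator gives $-\gamma^0V\psi_1$, which is already of second order. Only $1+5(\slashed\pi-1)$ contributes, and
\begin{align}\label{eq:hsub}
h_\text{sub}=\frac{4-Q^2}{Q^4}+\frac{10}{Q^2}=\frac{4}{Q^4}+\frac{9}{Q^2}\,.
\end{align}

\subsection{The integrands}

In the other two terms $P=Ev$ and $2k\cdot p=B-A+Q^2$. With $N=2v+k$, \eqref{eq:Kg} and \eqref{eq:psi1} give
\begin{align}\label{eq:h12}
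h_1=-\frac{2}{Q^2}\int_c\big[2(N\cdot q)(q\cdot g_1)+q^2\,N\cdot g_1\big]\,,\qquad
h_2=\frac{\partial\Phi}{\partial E}\,,\qquad\Phi\equiv\int_cq^2\,q\cdot g_2\,,
\end{align}
both at $E=1$. The scalar products in $h_1$ are
\begin{align}
N\cdot q&=2(1-\omega)-\tfrac12(B-A+Q^2)\,,\nonumber\\
AB\,q\cdot g_1&=2\omega^2-\omega A-\tfrac12(A+B+Q^2)\,,\\
AB\,N\cdot g_1&=4\omega^2+\omega(B-A)-A-B-Q^2\,.\nonumber
\end{align}
The forward two-photon term is $\slashed g_2=\slashed p\,\slashed v\,\slashed p'\slashed v\,\slashed p/(A^2B)$, which reduces to
\begin{align}
g_2&=\frac{4\omega^2-Q^2-B}{A^2B}\,p-\frac{2\omega v-k}{AB}\,,\\
q\cdot g_2&=\frac{E\omega\,(4\omega^2-Q^2-B)}{A^2B}-\frac{4\omega^2+4E\omega-Q^2}{2AB}+\frac{1}{2A}+\frac{1}{2B}\,.\nonumber
\end{align}
There are poles at $A=0$ and at $B=0$. The two residues are separately singular at $|\vec p\,|=|\vec p\,'|$, but their sum is integrable. We may therefore replace $(\vec p^{\,2}-\vec p\,'^2)^{-n}$ by the real part of $(\vec p^{\,2}-\vec p\,'^2+i0)^{-n}$ in both and integrate them one at a time.

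\subsection{The cut $A=0$}

Let $w=2|\vec p\,|$ and $d=w^2-Q^2$. On this cut $\omega=w/2$, $q^2=E(E-w)$ and $B=-Q^2-wQ\cos\theta$. With an overline for the angular average,
\begin{align}
\int_c\frac XA\to4\int_0^Edw\,w\,\overline X\,,\qquad
\int_c\frac{X}{A^2}\to4\int_0^Edw\,w^2\,\overline{\frac{\partial}{\partial\omega^2}\frac{X}{2\omega}}\,,
\end{align}
where the derivative is taken at fixed $\vec p$. We need $\partial q^2/\partial\omega^2=1-2E/w$ and
\begin{align}
\overline B=-Q^2\,,\qquad\overline{B^{-1}}=-\frac{L(w)}{2wQ}\,,\qquad
d\;\overline{B^{-2}}=-\frac{1}{Q^2}\,,\qquad L(w)\equiv\ln\Big|\frac{Q+w}{Q-w}\Big|\,.
\end{align}
The one-photon term becomes
\begin{align}
h_1^A&=-\frac{8}{Q^2}\int_0^1dw\,w\Big[d\Big(3-2w-\frac{Q^2}{2}\Big)\overline{B^{-1}}-3+\frac{5w}{2}-w^2+Q^2+\frac{\overline B}{2}\Big]\nonumber\\
&=\frac{22}{3Q^2}-2+\frac{4}{Q^3}\int_0^1dw\,L\,d\,\Big(3-2w-\frac{Q^2}{2}\Big)\,.
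\end{align}
For the two-photon term we obtain
\begin{align}
\Phi^A&=2E\int_0^Edw\,\Big\{w(E-w)\big[1-(d+2Ew)\overline{B^{-1}}\big]+w(w-2E)\big[d\,\overline{B^{-1}}-1\big]\nonumber\\
&\hspace{3.2cm}+Ew^2(E-w)\big[4\overline{B^{-1}}-d\,\overline{B^{-2}}\big]\Big\}\nonumber\\
&=\frac{5E^4}{3}+\frac{E^6}{6Q^2}+\frac EQ\int_0^Edw\,L\,\big[(3E-2w)d-2Ew(E-w)\big]\,,\\
h_2^A&=\frac{20}{3}+\frac{1}{Q^2}+\frac{1-Q^2}{Q}L(1)+\frac1Q\int_0^1dw\,L\,\big[(6-2w)d-6w+4w^2\big]\,.
\end{align}
The integrals in $h_1^A$ and $h_2^A$ add up to $Q^{-3}\int_0^1dw\,L\,\Pi'(w)$, where
\begin{align}
\Pi(w)=-\Big(2+\frac{Q^2}{2}\Big)w^4+\Big(4+\frac{8Q^2}{3}\Big)w^3+(Q^2+Q^4)w^2-(12Q^2+4Q^4)w\,.
\end{align}
They are evaluated with
\begin{align}
n\int_0^1dw\,w^{n-1}L={}&\big[1-(-Q)^n\big]\ln(1+Q)-(1-Q^n)\ln|1-Q|\nonumber\\
&+\big[(-Q)^n-Q^n\big]\ln Q+\sum_{\text{odd }j<n}\frac{2Q^j}{n-j}\,.
\end{align}
The sum $h_A\equiv h_1^A+h_2^A$ is
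\begin{align}\label{eq:hA}
h_A&=\frac{11}{Q^2}+5+Q^2+\Big(16+\frac{8Q^2}{3}\Big)\ln Q+b(Q)\ln(1+Q)+b(-Q)\ln|1-Q|\,,\\
b(Q)&=\frac{2}{Q^3}-\frac{47}{6Q}-8-3Q-\frac{4Q^2}{3}-\frac{Q^3}{2}\,.\nonumber
\end{align}

\subsection{The cut $B=0$}

Here we use $y=|\vec p\,|+|\vec p\,'|$ and $z=|\vec p\,|-|\vec p\,'|$. Then $2\omega=y-z$, $A=-yz$ and $q^2=(E-y)(E+z)$. This cut exists only for $Q<E$, where
\begin{align}
\int_c\frac XB\to4\int_Q^Edy\int_{-Q}^Q\frac{dz}{2Q}\,(y+z)\,X\,.
\end{align}
The $z$ integral removes odd powers of $z$ and replaces $z^2\to Q^2/3$ and $z^{-2}\to-1/Q^2$. With $T=y(y^2-Q^2)+(y^3-Q^2)z+(1-y)z^3$ we have
\begin{align}
h_1^B&=-\frac{8}{Q^2}\int_Q^1dy\int_{-Q}^Q\frac{dz}{2Q}\Big\{\frac{q^2(y^2-z^2)}{2}
-\frac{T}{yz}\Big[3-2y-\frac{Q^2}{2}+\Big(2-\frac{3y}{2}\Big)z\Big]\Big\}\nonumber\\
&=-\frac{8}{Q^2}\int_Q^1dy\Big[3y^3-\frac{9-Q^2}{2}y^2-2Q^2y+\frac{9Q^2-Q^4}{6}+\frac{6Q^2-Q^4}{3y}\Big]\nonumber\\
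&=\frac{6}{Q^2}-\frac{16}{3}-\frac{2Q^2}{3}+\Big(16-\frac{8Q^2}{3}\Big)\ln Q\,.
\end{align}
In the two-photon term the integrand on the cut is
\begin{align}
2(y+z)\,B\,q\cdot g_2=\frac{E(y^2-z^2)(y^2+z^2-Q^2)}{y^2z^2}+\frac{y^3+z^3-Q^2(y+z)}{yz}\,,
\end{align}
which leads to
\begin{align}
\Phi^B&=2\int_Q^Edy\,(E-y)\Big[E^2\Big(1-\frac{y^2}{Q^2}+\frac{2Q^2}{3y^2}\Big)-\frac{2EQ^2}{3y}+y^2-Q^2\Big]\,,\\
h_2^B&=-\frac{1}{Q^2}+\frac{14}{3}-\frac{11Q^2}{3}+\frac{16Q^2}{3}\ln Q\,.
\end{align}
Together with \eqref{eq:h0}, the terms restricted to $Q<1$ sum to
\begin{align}\label{eq:hB}
h_B\equiv h_0+h_1^B+h_2^B=\frac{4}{Q^4}-\frac{6}{Q^2}+\frac{28}{3}-\frac{22Q^2}{3}+\Big(16+\frac{8Q^2}{3}\Big)\ln Q\,.
\end{align}

\subsection{The fifth-order coefficient}

The complete kernel is
\begin{align}\label{eq:h}
h(Q)=h_A(Q)+\theta(1-Q)\,h_B(Q)-\frac{4}{Q^4}-\frac{9}{Q^2}\,.
\end{align}
Its limits test the calculation. For large $Q$ the growing and constant terms in \eqref{eq:hA} cancel, leaving $h_A\to9/(5Q^2)$. For small $Q$,
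\begin{align}
h(Q)=32\ln Q+Q^2\Big(\frac{16}{3}\ln Q-\frac{394}{45}\Big)+\cO(Q^4)\,.
\end{align}
The terms $Q^{-4}$ and $Q^{-2}$ and the constant have all cancelled. This is what Section~\ref{sec:count} requires: the small-$Q$ limit must be the soft vertex \eqref{eq:vertex} with \eqref{eq:psi1} on either side, namely $2(-4Q^2\ln Q^2)(-2/Q^2)=32\ln Q$. As a further check, $h_1$ can be computed from \eqref{eq:K01} and \eqref{eq:phi} without separating the cuts. Both routes give $h_1=20/Q^2-20+32\ln Q+Q^2\big(\frac{106}{45}-\frac{16}{3}\ln Q\big)+\cO(Q^4)$.

Subtracting $32\ln Q$ in \eqref{eq:harddef} changes it by a scaleless integral and makes it convergent. The soft integral \eqref{eq:softint} converges as well, so the regulator can be removed. Including the last term of \eqref{eq:psibarpsi}, we arrive at
\begin{align}\label{eq:C5gen}
C_5=\frac8\pi\int_0^\infty\frac{dQ}{Q^2}\Big[G_E^2(Q^2)\,h(Q)-32\ln Q\Big]-\frac43r_F^3\,.
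\end{align}

For a point nucleus the integral can be done term by term, with a factor $Q^\epsilon$ and analytic continuation to $\epsilon=0$. Powers of $Q$, with or without $\ln Q$, integrate to zero over $(0,\infty)$. Over $(0,1)$, $Q^n$ gives $1/(n+1)$ and $Q^n\ln Q$ gives $-1/(n+1)^2$. Thus
\begin{align}
\int_0^1\frac{dQ}{Q^2}\,h_B=-\frac45+2-\frac{28}{3}-\frac{22}{3}-16-\frac83=-\frac{512}{15}\,.
\end{align}
The odd and even parts of $b(Q)$ require the continuations of
\begin{align}
\int_0^\infty dQ\,Q^{\nu-1}\ln\Big|\frac{1+Q}{1-Q}\Big|=\frac\pi\nu\tan\frac{\pi\nu}{2}\,,\qquad
\int_0^\infty dQ\,Q^{\nu-1}\ln|1-Q^2|=\frac\pi\nu\cot\frac{\pi\nu}{2}\,,
\end{align}
the first at $\nu=-4,-2,0,2$ and the second at $\nu=\pm1$. All vanish except the one at $\nu=0$. It belongs to the term $-3Q$ in $b(Q)$ and contributes $-3\pi^2/2$. Hence
\begin{align}
C_5=\frac8\pi\Big(-\frac{512}{15}-\frac{3\pi^2}{2}\Big)\,,
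\end{align}
which is \eqref{eq:C5}. This completes the derivation of \eqref{eq:main}.

\section{Light nuclei}\label{sec:nuclei}

An independent test is provided by~\cite{CDK}, where
\begin{align}
\Delta(Z)\equiv f(\rho)\Big(1-\frac{a^2}{2}\Big)-\frac{\Gamma}{\Gamma_0}
\end{align}
was computed to all orders in $a$ for a point nucleus and the physical electron mass. Table~\ref{tab:delta} compares these values with \eqref{eq:main}.

\begin{table}[h]
\centering
\caption{\label{tab:delta}$10^6\,\Delta(Z)$ for a static point nucleus. The first two rows evaluate \eqref{eq:main} with $\alpha=1/137.036$ and $m_e/m_\mu=4.8363\times10^{-3}$. The last row is taken from Table~I of~\cite{CDK}.}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccccccc}
$Z$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
through $a^4$ & 0.281 & 3.61 & 15.5 & 42.5 & 91.4 & 168 & 279 & 426 & 613\\
through $a^5$ & 0.283 & 3.70 & 16.1 & 45.1 & 99.4 & 188 & 322 & 511 & 766\\ \hline
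all orders~\cite{CDK} & -- & -- & -- & 45 & 99 & 188 & 322 & 506 & 757
\end{tabular}
\end{table}

For $4\le Z\le7$ all published digits are reproduced, and the $a^5$ term is needed for this. For $Z=8$ and $9$ the difference is about $1\%$ of $\Delta$. It is of a natural size for the omitted $a^6$ terms and comparable to the truncation uncertainty of $10^{-6}$ to $10^{-5}$ quoted in~\cite{CDK}. The deviation from \eqref{eq:uberall} found there is thus accounted for by the fourth and fifth orders, without a cubic term.

The leading nuclear-size term $2a^4m_\mu^2r_E^2$ is about $5\times10^{-5}$ for oxygen ($r_E\simeq2.7$~fm) and $9\times10^{-5}$ for fluorine ($r_E\simeq2.9$~fm). This agrees in sign and size with~\cite{Uesaka}, whose rates for these two elements exceed the point-nucleus values by one unit in the fourth decimal.

The expansion is most accurate for $Z\le3$, which is covered by neither~\cite{CDK} nor~\cite{Uesaka}. For hydrogen, in the static limit, the new terms lower the decay rate by about $0.13\,\text{s}^{-1}$. This is far below the uncertainty of about $7\,\text{s}^{-1}$ in the MuCap capture rate~\cite{MuCap}, so they can safely be neglected there. For the lightest nuclei, recoil corrections to the $a^2$ term are larger than $\Delta$ and have to be added separately.

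\section{Conclusions}

The binding correction to the muon decay rate is now known through $(Z\alpha)^5$ in the external-field approximation. The cubic term vanishes. The fourth order contains a large logarithm, which originates from the electron charge density induced by the nucleus. The fifth order is a two-photon contact term, given in closed form for a point nucleus and by a single integral over the charge form factor in general. For light muonic atoms, \eqref{eq:main} can replace slowly converging partial-wave sums and serve as a benchmark for them. Recoil and radiative corrections to the new terms, as well as the order $(Z\alpha)^6$, remain to be computed.

\begin{thebibliography}{99}

\bibitem{vademecum}
G. Colangelo, F. Hagelstein, A. Signer and P. Stoffer, \textit{A theory vade mecum for PSI experiments}, SciPost Phys. Proc. \textbf{5}, 005 (2021), arXiv:2109.11948.

\bibitem{lifetime}
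A. Eberhart \textit{et al.}, \textit{Muon lifetime and Fermi constant: an update}, arXiv:2607.02657.

\bibitem{Huff}
R. W. Huff, \textit{Decay rate of bound muons}, Ann. Phys. \textbf{16}, 288 (1961).

\bibitem{MuCap}
V. A. Andreev \textit{et al.}, \textit{Measurement of muon capture on the proton to 1\% precision and determination of the pseudoscalar coupling $g_P$}, Phys. Rev. Lett. \textbf{110}, 012504 (2013).

\bibitem{Uberall}
H. \"Uberall, \textit{Decay of $\mu^-$ mesons bound in the K shell of light nuclei}, Phys. Rev. \textbf{119}, 365 (1960).

\bibitem{CDK}
A. Czarnecki, A. O. Davydov and M. Y. Kaygorodov, \textit{Total decay rate of a muon bound to a light nucleus}, Phys. Rev. D \textbf{113}, 036028 (2026), arXiv:2512.23023.

\bibitem{CDproc}
A. Czarnecki and A. O. Davydov, \textit{Radiative corrections in bound states: recent results}, arXiv:2606.27600.

\bibitem{Uesaka}
Y. Uesaka, T. Naito, S. Ebata and M. Niikura, \textit{Comprehensive table of calculated Huff factors}, At. Data Nucl. Data Tables, 101809 (2026), arXiv:2602.07501.

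\bibitem{CDscalar}
A. Czarnecki and A. O. Davydov, \textit{Bound-state decay of a charged scalar particle in an external Coulomb field}, arXiv:2609.37651.

\bibitem{BSUV}
I. I. Bigi, M. Shifman, N. G. Uraltsev and A. Vainshtein, \textit{QCD predictions for lepton spectra in inclusive heavy flavor decays}, Phys. Rev. Lett. \textbf{71}, 496 (1993).

\bibitem{GK}
M. Gremm and A. Kapustin, \textit{Order $1/m_b^3$ corrections to $B\to X_c\ell\bar\nu$ decay and their implication for the measurement of $\bar\Lambda$ and $\lambda_1$}, Phys. Rev. D \textbf{55}, 6924 (1997).

\bibitem{MV}
T. Mannel and K. K. Vos, \textit{Reparametrization invariance and partial re-summations of the heavy quark expansion}, J. High Energy Phys. \textbf{06}, 115 (2018), arXiv:1802.09409.

\bibitem{CLM}
A. Czarnecki, G. P. Lepage and W. J. Marciano, \textit{Muonium decay}, Phys. Rev. D \textbf{61}, 073001 (2000), arXiv:hep-ph/9908439.

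\bibitem{SC}
R. Szafron and A. Czarnecki, \textit{Shape function in QED and bound muon decays}, Phys. Rev. D \textbf{92}, 053004 (2015), arXiv:1506.00975.

\bibitem{IC}
C. Breidenbach, T. Feldmann, T. Mannel and S. Turczyk, \textit{Role of ``intrinsic charm'' in semileptonic $B$-meson decays}, Phys. Rev. D \textbf{78}, 014022 (2008), arXiv:0805.0971.

\bibitem{EGS}
M. I. Eides, H. Grotch and V. A. Shelyuto, \textit{Theory of light hydrogenlike atoms}, Phys. Rep. \textbf{342}, 63 (2001).

\bibitem{BS}
M. Beneke and V. A. Smirnov, \textit{Asymptotic expansion of Feynman integrals near threshold}, Nucl. Phys. B \textbf{522}, 321 (1998).

\bibitem{Friar}
J. L. Friar, \textit{Nuclear finite-size effects in light muonic atoms}, Ann. Phys. \textbf{122}, 151 (1979).

\bibitem{WK}
E. H. Wichmann and N. M. Kroll, \textit{Vacuum polarization in a strong Coulomb field}, Phys. Rev. \textbf{101}, 843 (1956).

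\end{thebibliography}

\end{document}
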